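# Anomaly-Induced Electric Dipole Moments from Dark Sector CP Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the electron electric dipole moment (EDM) generated by a CP-violating dark sector with a Higgs portal and a $Z'$ gauging lepton number. The two-loop contribution of $H^\dagger H Z'_{\mu\nu}\widetilde Z'^{\mu\nu}$ was previously known only in the double-logarithmic approximation. We obtain it exactly for a scalar mediator, and extend it to three loops with the full dark fermion form factor. We then show that this operator is not the leading source of the EDM in the electroweak baryogenesis model that motivated it. The dark fermion mixes the portal scalar with the longitudinal $Z'$, and the anomaly required for baryogenesis converts this mixing into an EDM. The effect scales as $g'^2/M_{Z'}^2$ instead of $g'^4$, and we compute it completely at three loops. At benchmark points with $M_{Z'}=100$ and $20$ GeV, it exceeds the previous prediction by three and five orders of magnitude. It persists when the $Z'$ does not couple to electrons.

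## I. INTRODUCTION

Generating the baryon asymmetry at the electroweak scale requires CP violation beyond the Standard Model (SM). Such CP violation generally induces an electron EDM,

$$\mathcal L=-\frac{i}{2}\,d_e\,\bar\psi\sigma^{\mu\nu}\gamma_5\psi\,F_{\mu\nu},\tag{1.1}$$

for which the present limit is $|d_e|<4.1\times10^{-30}\,e\,$cm [1]. Order-one phases in the couplings of weak-scale charged particles are therefore hard to accommodate, since they enter through two-loop Barr–Zee diagrams [2].

Carena, Quirós and Zhang proposed placing the phase in a sector of SM singlets [3,4]; see also Ref. [5]. A dark fermion $\chi$ scatters off the bubble wall and sources a background for a $Z'$ boson, which then biases the sphalerons. The mechanism works only if the SM current coupled to the $Z'$ has an $SU(2)_L^2$ anomaly. Heavy charged fermions, called anomalons, cancel this anomaly in the full theory.

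Reference [4] estimated the EDM from the operator $H^\dagger HZ'_{\mu\nu}\widetilde Z'^{\mu\nu}$ by power counting. De Lima, Keeshan, Logan and Zhang [6] calculated the double logarithm of the two-loop diagrams containing this operator. They concluded that the EDM in the baryogenesis model arises at three loops and is proportional to $g'^4$. To our knowledge, theirs remains the most complete calculation in this model.

Related studies treat dark photon and neutrino portals [7], non-Abelian portals [8], and anomalons that carry their own CP phases [9]. It is also known that an anomalous current enhances amplitudes for a longitudinal vector boson [10]. This enhancement has been applied to rare decays, and we carry the idea over to the EDM.

We improve on Ref. [6] in two ways. First, we evaluate its diagrams exactly. Second, we identify and compute a contribution of lower order in $g'$. For a heavy $\chi$ and heavy anomalons, the two terms are

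$$d_e=d_0\left[9\,(g^2-3g_Y^2)\,\frac{g'^2M_\chi^2}{M_{Z'}^2}\,J-16\,({\tt q}^2+3{\tt q}+3)\,g'^4\,I\right].\tag{1.2}$$

Here $g$ and $g_Y$ are the electroweak couplings and ${\tt q}$ is the charge of $\chi_R$. The common factor $d_0$ and the logarithmic functions $I$ and $J$ are given below. The first term is new. It depends on the $Z'$ parameters through the same combination as the baryon asymmetry.

Section II presents the two-loop result, and Sec. III compares it with collider bounds. Section IV treats the UV completion and derives Eq. (1.2). We conclude in Sec. V. The Dirac algebra and loop integrals are given in two appendices.

## II. COMPLETE TWO-LOOP CONTRIBUTION TO THE ELECTRON EDM

We work in Euclidean space, with $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$, $\epsilon_{1234}=1$, $\widetilde F_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}F_{\alpha\beta}$ and $\int_k=\int d^4k/(2\pi)^4$. The covariant derivative is $D_\mu=\partial_\mu+ieQA_\mu$, with $Q_e=-1$. Equation (1.1) becomes

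$$\mathcal L_E=\frac{d_e}{2}\,\bar\psi\gamma_5\gamma_\mu\gamma_\nu\psi\,F_{\mu\nu}.\tag{2.1}$$

We generate the operator of Ref. [6] by exchanging a real singlet $S$:

$$\mathcal L_E\supset\bar\psi\left(\gamma_\mu D_\mu+ig'\gamma_\mu Z'_\mu+m_e+y_eh\right)\psi+ic\,S\,Z'_{\mu\nu}\widetilde Z'_{\mu\nu},\qquad y_e=\frac{m_e}{v}.\tag{2.2}$$

The field $h$ belongs to the Higgs doublet, and the 125 GeV state is $h\cos\theta+S\sin\theta$. Taking the other scalar to have mass $m_S>m_h$, the mixed propagator at $t=k^2$ is

$$\langle Sh\rangle=\Delta(t)=\sin\theta\cos\theta\,\rho(t),\qquad \rho(t)=\frac1{t+m_h^2}-\frac1{t+m_S^2}.\tag{2.3}$$

For large $m_S$ one recovers $H^\dagger HZ'\widetilde Z'/\Lambda^2$, with $|c\sin\theta\cos\theta|=v/\Lambda^2$.

The scalar and the two $Z'$ lines attach to the electron in three orderings. Let the $Z'$ momenta be $p_1$ and $p_2$, and define

$$t_i=p_i^2,\qquad t=(p_1+p_2)^2,\qquad G=t_1t_2-(p_1\cdot p_2)^2 .$$

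We allow the vertex to have a symmetric form factor $c(t,t_1,t_2)$. Appendix A shows that, to first order in $m_e$, the diagrams sum to

$$d_e^{T}=\frac{16}{3}\,eQ_e\,g'^2y_e\int_{p_1}\!\int_{p_2}\frac{c(t,t_1,t_2)\,\Delta(t)}{(t_1+M_{Z'}^2)(t_2+M_{Z'}^2)}\;G\;\frac{t^3+(t_1+t_2)(t_1-t_2)^2}{t^2\,t_1^2\,t_2^2}.\tag{2.4}$$

The kernel is nonnegative. For constant $c$ the integral converges, and it reduces to

$$d_e^{T}=\frac{eQ_e\,g'^2y_e\,c\,\sin\theta\cos\theta}{16\pi^4}\,I,\qquad I=\int_0^\infty dt\,\rho(t)\,W\!\left(\frac{t}{M_{Z'}^2}\right).\tag{2.5}$$

The function $W$ is derived in Appendix B:

$$W(\tau)=\int_0^1du\left\{u\ln(1+u\tau)+\frac{\tau^2}{2}\left[1-\omega\ln\left(1+\frac1\omega\right)\right]\right\},\qquad\omega=\tau+u(1-u)\tau^2 .\tag{2.6}$$

It satisfies $0<W(\tau)\le\ln(1+\tau)$ and approaches $\ln\tau-\frac14$ at large $\tau$.

We will use the integral

$$\int_0^\infty dt\left(\frac1t-\frac1{t+m^2}\right)\ln\left(1+\frac t{M^2}\right)=\frac{\pi^2}6-{\rm Li}_2\!\left(1-\frac{m^2}{M^2}\right),\tag{2.7}$$

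which can be checked by differentiating in $m^2$. Combined with the inequality for $W$, it gives a bound valid for all masses:

$$0<I\le{\rm Li}_2\!\left(1-\frac{m_h^2}{M_{Z'}^2}\right)-{\rm Li}_2\!\left(1-\frac{m_S^2}{M_{Z'}^2}\right).\tag{2.8}$$

Two limits are useful. For $m_S\gg M_{Z'}\sim m_h$ we find $I\to2\ln^2(m_S/M_{Z'})$, so that

$$|d_e^T|\to\frac{eg'^2m_e}{8\pi^4\Lambda^2}\ln^2\frac{m_S}{M_{Z'}}.\tag{2.9}$$

This reproduces the final expression in Eq. (2.6) of Ref. [6], apart from a factor $\sqrt2$. That work uses $\sqrt2\,m_e/v$ for the $h\bar ee$ coupling, whereas the canonically normalized $h$ couples with strength $m_e/v$. The agreement of the remaining factors checks Eq. (2.4) against an independent calculation.

For $M_{Z'}\ll m_h$ we find instead

$$I\to\ln\frac{m_S^2}{m_h^2}\left(\ln\frac{m_Sm_h}{M_{Z'}^2}-\frac14\right).\tag{2.10}$$

The EDM therefore grows with only one power of $\ln M_{Z'}$ as the $Z'$ becomes light. The other logarithm is cut off by the Higgs mass.

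## III. COMPARISON WITH COLLIDER PROBES

For $m_S\gg m_h$, Eq. (2.5) gives

$$|d_e^T|=6.5\times10^{-27}\,e\,{\rm cm}\times g'^2I\left(\frac{\rm TeV}{\Lambda}\right)^2,\qquad\text{so that}\qquad\frac{\Lambda}{g'}>40\sqrt I\ {\rm TeV}.\tag{3.1}$$

As an example, take $m_S=\Lambda=2$ TeV. Equation (2.10) yields $I=42$ for $M_{Z'}=10$ GeV and $I=68$ for $M_{Z'}=1$ GeV. These EDMs are $0.53$ and $0.41$ times the values predicted by the formula of Ref. [6].

At $M_{Z'}=10$ GeV the EDM limit requires $g'<8\times10^{-3}$. This is about a factor of two weaker than the LEP bound $g'<4\times10^{-3}$ obtained in Ref. [6]. For the operator taken alone, our calculation thus changes the earlier comparison by factors of order two. In the UV completion the change is much larger.

## IV. THE LEADING CONTRIBUTION IN THE UV COMPLETION

### A. The model

We use the Lagrangian of Ref. [6], with a real $S$, together with the anomalons and the symmetry-breaking scalar $\Phi$ of Refs. [3,4]. The new fermions form three Dirac multiplets that are vectorlike under the SM gauge group.

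| Field | $SU(2)_L\times U(1)_Y$ | Lepton number (left, right) | Mass |
|---|---|---|---|
| $\chi$ | $(\mathbf 1,0)$ | $({\tt q}+3,\ {\tt q})$ | $M_\chi$ |
| $E$ | $(\mathbf 1,-1)$ | $({\tt q}+3,\ {\tt q})$ | $M_E$ |
| $L$ | $(\mathbf 2,-1/2)$ | $({\tt q},\ {\tt q}+3)$ | $M_L$ |

The field $\Phi$ has charge 3. Writing $\Phi=fe^{i\varphi/f}/\sqrt2$ gives $M_{Z'}=3g'f$. Gauge invariance then fixes the couplings of the Goldstone boson $\varphi$:

$$\mathcal L_E\supset\bar\chi\left(M_\chi+\lambda_SS+i\gamma_5\lambda_PS\right)e^{i\gamma_5\varphi/f}\chi+M_E\bar Ee^{i\gamma_5\varphi/f}E+M_L\bar Le^{-i\gamma_5\varphi/f}L .\tag{4.1}$$

In unitary gauge the first term is the Yukawa interaction of Ref. [6], with $\lambda_P=|\lambda|\sin\theta_{\rm CPV}$. We introduce no new CP phase. We set the anomalon couplings to $S$ and $H$ to zero, as in Refs. [3,4]. It is convenient to define

$$d_0=\frac{e\,m_e\,\lambda_P\sin\theta\cos\theta}{(16\pi^2)^3\,v\,M_\chi}.\tag{4.2}$$

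### B. The dark fermion triangle

Consider a fermion of mass $M$ with couplings $iM\alpha\bar\Psi\gamma_5\Psi$ and $iV_\mu\bar\Psi\gamma_\mu(g_V+g_A\gamma_5)\Psi$. Its triangle diagram generates $i\alpha\,C\,V_{\mu\nu}\widetilde V_{\mu\nu}$, where

$$C=\frac{M^2}{8\pi^2}\int_0^1 d^3a\;\delta\Big(1-\sum_i a_i\Big)\,\frac{g_V^2+g_A^2(1-2a_3)}{M^2+a_1a_2t+a_1a_3t_1+a_2a_3t_2}.\tag{4.3}$$

The parameter $a_3$ belongs to the propagator between the two vector vertices.

The numerator arises as follows. The trace requires exactly one mass insertion. After the loop momentum is shifted, an insertion on line $i$ contributes $a_i\epsilon_{\mu\nu\alpha\beta}p_{1\alpha}p_{2\beta}$. Two vector vertices therefore give $a_1+a_2+a_3=1$. Two axial vertices reverse the sign of the mass on line 3 and give $a_1+a_2-a_3$. The $g_Vg_A$ term vanishes by charge conjugation.

For $\chi$ we have $\alpha=\lambda_PS/M_\chi$, $g_V=g'({\tt q}+\frac32)$ and $|g_A|=\frac32g'$. Inserting $c=\lambda_PC/M_\chi$ into Eq. (2.4) gives the exact three-loop value of this class of diagrams. For heavy $\chi$, dominated convergence allows us to replace $c$ by

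$$c_0=\frac{g'^2({\tt q}^2+3{\tt q}+3)\,\lambda_P}{16\pi^2M_\chi},\qquad\text{giving}\qquad d_e^T=-16\,({\tt q}^2+3{\tt q}+3)\,g'^4\,I\,d_0 .\tag{4.4}$$

Our coefficient differs from Eq. (4.4) of Ref. [6], which contains $({\tt q}^2+3{\tt q}+\frac92)/48\pi^2$. For $g_A=0$, ours reduces to the standard anomaly value $g_V^2/16\pi^2$.

If ${\tt q}({\tt q}+3)\ge0$, the numerator in Eq. (4.3) is nonnegative, so $0<c/c_0\le1$. The kernel in Eq. (2.4) is also nonnegative. Equations (4.4) and (2.8) then bound $|d_e^T|$ from above for every value of $M_\chi$.

### C. Mixing with the longitudinal $Z'$

Because $\chi$ has an axial coupling to the $Z'$, it also generates a CP-odd two-point function. To linear order, the phase of its mass is $\vartheta=\varphi/f+\lambda_PS/M_\chi$. Expanding $-{\rm Tr}\ln(\gamma\cdot\partial+M_\chi e^{i\gamma_5\vartheta})$ to second order at momentum $k$ gives

$$2M_\chi^2|\vartheta|^2\int_p\left[\frac1{p^2+M_\chi^2}-\frac{M_\chi^2+p\cdot(p+k)}{(p^2+M_\chi^2)((p+k)^2+M_\chi^2)}\right]=\frac{M_\chi^2\,t\,B(t)}{16\pi^2}\,|\vartheta|^2 ,\tag{4.5}$$

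where, after $\overline{\rm MS}$ subtraction,

$$B(t)=\int_0^1du\,\ln\frac{\Lambda_0^2}{M_\chi^2+u(1-u)t}.\tag{4.6}$$

The cross term between $S$ and $\varphi$, completed by gauge invariance, is

$$\mathcal L_E\supset\delta(t)\;\partial_\mu S\,\big(\partial_\mu\varphi+M_{Z'}Z'_\mu\big),\qquad\delta(t)=\frac{\lambda_PM_\chi}{8\pi^2f}\,B(t).\tag{4.7}$$

This dimension-four operator does not appear in the analysis of Ref. [6]. Its coefficient runs, so it can be set to zero only at one scale, which we call $\Lambda_0$. A nonzero tree-level coefficient is equivalent to a change of $\Lambda_0$.

Shifting $\varphi$ trades the operator for CP-odd couplings of $S$ to $E$ and $L$. Thus $\Lambda_0$ is the scale at which CP violation is confined to the SM singlets. Since the model is formulated above the breaking of lepton number, we expect $\Lambda_0\gtrsim f$.

We adopt Landau gauge for the $Z'$. The $S$–$Z'$ term in Eq. (4.7) then drops out, and $\varphi$ is massless. The $\varphi$ propagator cancels the two derivatives in Eq. (4.7), leaving

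$$\langle\varphi h\rangle=-\delta(t)\,\Delta(t).\tag{4.8}$$

Inside a diagram, the anomalon masses therefore carry the phases $\alpha_L=-\alpha_E=\delta S/f$.

Now attach an external photon and a boson $V=\gamma,Z$ to the anomalon loop. Setting $g_A=0$, $t_1=t$ and $t_2=0$ in Eq. (4.3) gives the form factor

$$T_\Psi(t)=\int_0^1du\,\frac{M_\Psi^2}{M_\Psi^2+u(1-u)t},\qquad \Psi=E,L.\tag{4.9}$$

A fermion couples to the $Z$ with vector strength $e(T_3-Qs_W^2)/s_Wc_W$, where $T_3$ is averaged over its two chiralities. The induced vertices $ic_VSF_{\mu\nu}\widetilde V_{\mu\nu}$ consequently have

$$c_\gamma=\frac{e^2\delta}{8\pi^2f}\,(T_L-T_E),\qquad c_Z=\frac{e^2\delta}{8\pi^2f}\,\frac{(\frac12-s_W^2)T_L+s_W^2T_E}{s_Wc_W}.\tag{4.10}$$

In a constant electromagnetic field, such a vertex produces the correlator

$$\langle V_\nu(x)h(z)\rangle=-2\widetilde F_{\mu\nu}\int_ke^{ik(x-z)}\,\frac{k_\mu\,c_V\Delta}{k^2+m_V^2}.\tag{4.11}$$

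We attach both ends to a light fermion $\psi$, in the two possible orders, with propagator $1/(i\gamma\cdot k)$. The axial coupling of $V$ gives $\{\gamma_\nu,\gamma\cdot k\}k_\mu\widetilde F_{\mu\nu}=0$. The vector coupling $g_V^\psi$ gives

$$\mathcal L_E=g_V^\psi y_\psi\,\bar\psi\gamma_\mu\gamma_\nu\psi\,\widetilde F_{\mu\nu}\int_k\frac{c_V\Delta}{k^2+m_V^2}.$$

Using $\gamma_\mu\gamma_\nu\widetilde F_{\mu\nu}=-\gamma_5\gamma_\mu\gamma_\nu F_{\mu\nu}$ and comparing with Eq. (2.1), we obtain

$$d_\psi=-2y_\psi\sum_Vg_V^\psi\int_k\frac{c_V\Delta}{k^2+m_V^2}.\tag{4.12}$$

As a check, applying Eq. (4.12) to a pseudoscalar top Yukawa coupling $\tilde\kappa_t$ gives, for a heavy top,

$$\frac{d_e}{e}=\frac{16}3\frac{\alpha_{\rm em}}{(4\pi)^3}\frac{m_e}{v^2}\,\tilde\kappa_t\left[\ln\frac{m_t^2}{m_h^2}+2\right],$$

which is the known result [11].

Combining Eqs. (4.7), (4.10) and (4.12) yields our main result. For any light SM fermion with left-handed isospin $T_3^\psi$,

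$$\boxed{\begin{aligned}d_\psi^{A}={}&-\frac{8e^3}{(16\pi^2)^3}\,\frac{m_\psi}{v}\,\frac{\lambda_PM_\chi}{f^2}\int_0^\infty dt\;B(t)\,\Delta(t)\\&\times\left\{Q_\psi(T_L-T_E)+\frac{\frac12T_3^\psi-Q_\psi s_W^2}{s_W^2c_W^2}\,\frac{t}{t+m_Z^2}\Big[\big(\tfrac12-s_W^2\big)T_L+s_W^2T_E\Big]\right\}.\end{aligned}}\tag{4.13}$$

The integral converges and retains the full dependence on $M_\chi$, $M_L$, $M_E$, $m_S$, $m_h$ and $m_Z$.

In unitary gauge, the same amplitude comes from the term $k_\mu k_\nu/M_{Z'}^2$ in the $Z'$ propagator. This term does not couple to the open electron line, whose vector current is conserved. It does couple to the triangle loops. There the mass-independent anomalies of the leptons and anomalons cancel, leaving the pseudoscalar densities of $E$ and $L$ with the coefficient $9g'^2/M_{Z'}^2=1/f^2$.

### D. Completeness at three loops

At fixed $f$, Eq. (4.13) is of order $g'^0$. We now show that no other diagram contributes at this order through three loops.

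At $g'=0$, a $\chi$ loop has only scalar legs. With fewer than five legs it cannot form an $\epsilon$ tensor, so it contains an even number of $\gamma_5$ matrices. Five or more internal legs would require more than three loops in total. Every factor of $\lambda_P$ is therefore paired with another $\lambda_P$ or with a $\varphi$ leg.

A CP-odd diagram is odd in $\lambda_P$, so an odd number of $\varphi$ legs leave its $\chi$ loops. The field $\varphi$ does not couple to SM fields, and its purely scalar vertices contain it in pairs. An odd number of $\varphi$ legs must therefore end on an $E$ or $L$ loop. These fermions have vectorlike SM couplings, so that loop needs an $\epsilon$ tensor. Within three loops, this requires at least two gauge boson legs.

Shrinking the two fermion loops to points leaves a one-loop graph, for which there are three possibilities:

1. The $\chi$ vertex lies on a zero-momentum line. The graph vanishes because Eq. (4.7) contains derivatives.
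2. The remaining loop does not pass through the electron line. It is then a two-point function, which cannot support an $\epsilon$ tensor.
3. The loop passes through the electron line. Its other two segments are the scalar chain and a neutral gauge boson, with the photon on the anomalon loop.

The third case is Eq. (4.13). All other three-loop diagrams, including $d_e^T$, carry additional powers of $g'$ at fixed $f$.

### E. Heavy anomalons and other portals

The anomalons do not decouple. For $M_{L,E}\gg m_S$ we have $T_{L,E}\to1$, and the photon term in Eq. (4.13) cancels. With $e^2(1-4s_W^2)/s_W^2c_W^2=g^2-3g_Y^2$, the $Z$ term becomes

$$d_e^A=(g^2-3g_Y^2)\,\frac{M_\chi^2}{f^2}\,J\,d_0,\qquad J=\int_0^\infty dt\,\frac{t\,\rho(t)\,B(t)}{t+m_Z^2}.\tag{4.14}$$

Together with Eq. (4.4), this establishes Eq. (1.2).

To evaluate $J$, write $J=J_0\ln(\Lambda_0^2/M_\chi^2)-J_1$. Then

$$J_0=\frac{m_S^2\ln(m_S^2/m_Z^2)}{m_S^2-m_Z^2}-\frac{m_h^2\ln(m_h^2/m_Z^2)}{m_h^2-m_Z^2},\qquad 0<J_1\le\frac{\pi^2}6-{\rm Li}_2\!\left(1-\frac{m_S^2}{6M_\chi^2}\right).\tag{4.15}$$

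The bound follows from Eq. (2.7). It uses $\rho\le1/t-1/(t+m_S^2)$ and, by concavity, $\int_0^1du\ln[1+u(1-u)z]\le\ln(1+z/6)$.

This limit is fixed by the anomaly alone. Suppose the $Z'$ gauges $X=x_B\,(\text{baryon number})+\sum_ix_iL_i$, and let $\Phi$ have charge $N$, so that $M_{Z'}=Ng'f$. The $SU(2)_L^2$ and $U(1)_Y^2$ anomalies of the SM fermions are $\pm\mathcal A/2$, with $\mathcal A=3x_B+\sum_ix_i$.

A Dirac fermion whose mass comes from $\Phi$ has the phase $(X_L-X_R)\varphi/Nf$. Summing Eq. (4.3) over any set of heavy, SM-vectorlike fermions that cancels the anomalies gives

$$\mathcal L_E=-\frac{i\mathcal A\,\varphi}{32\pi^2Nf}\left(g^2W^a_{\mu\nu}\widetilde W^a_{\mu\nu}-g_Y^2B_{\mu\nu}\widetilde B_{\mu\nu}\right).\tag{4.16}$$

Equation (4.14) therefore holds in general with the replacement

$$\frac1{f^2}\;\longrightarrow\;\mathcal A\,(X_{\chi_L}-X_{\chi_R})\,\frac{g'^2}{M_{Z'}^2}.\tag{4.17}$$

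Baryogenesis requires both $\mathcal A\ne0$ and $X_{\chi_L}\neq X_{\chi_R}$ [3]. The two conditions needed for baryogenesis are thus the ones that generate this EDM. The electron's own $X$ charge does not enter, so the effect is equally present for gauged baryon number or $L_\mu+L_\tau$.

### F. Size of the effect

We adopt the benchmark of Ref. [6]: $M_\chi=1$ TeV, $\lambda_P=1$, ${\tt q}=1$ and $\sin\theta=0.32$. Our results scale with $\sin\theta\cos\theta$. In addition, we choose $m_S=500$ GeV, $\Lambda_0=10$ TeV and heavy anomalons.

With $\alpha_{\rm em}=1/128$ and $s_W^2=0.231$, we find $d_0=3.16\times10^{-30}\,e\,$cm and $g^2-3g_Y^2=0.042$. Equation (4.15) gives $J_0=2.17$ and $J_1<0.18$, so $J\simeq9.9$. Hence

$$d_e^A\simeq1.3\times10^{-30}\,e\,{\rm cm}\times\left(\frac{\rm TeV}{f}\right)^2 .\tag{4.18}$$

The table lists four points that respect the LEP bounds quoted in Ref. [6]. EDMs are in units of $e\,$cm. The upper bound on $|d_e^T|$ follows from Eqs. (2.8) and (4.4). The last column evaluates Eq. (2.6) of Ref. [6] with that paper's $\Lambda=6.5\ {\rm TeV}/g'$.

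| $M_{Z'}$ (GeV) | $g'$ | $d_e^A$ | Upper bound on $\lvert d_e^T\rvert$ | Ref. [6] |
|---|---|---|---|---|
| 20 | 0.002 | $1.2\times10^{-31}$ | $8.0\times10^{-38}$ | $1.0\times10^{-36}$ |
| 100 | 0.004 | $1.9\times10^{-32}$ | $5.6\times10^{-37}$ | $1.0\times10^{-35}$ |
| 500 | 0.02 | $1.9\times10^{-32}$ | $8.0\times10^{-35}$ | $2.9\times10^{-33}$ |
| 500 | 0.05 | $1.2\times10^{-31}$ | $3.1\times10^{-33}$ | $8.4\times10^{-32}$ |

The anomaly term dominates at all four points. The near agreement with Ref. [6] in the last row is accidental. That formula runs the logarithms up to $\Lambda$, although the integral is cut off at $m_S$.

The baryon asymmetry scales parametrically as $\eta_B\propto g'^2/M_{Z'}^2$ [3]. Wherever this scaling holds, fixing $\eta_B$ and the remaining dark sector parameters also fixes $d_e^A$, independently of $M_{Z'}$. By contrast, $d_e^T$ falls roughly as $M_{Z'}^4$ along the same line. Lowering the $Z'$ mass therefore does not suppress the EDM. For $M_{Z'}/g'=10$ TeV, the benchmark EDM lies a factor of about 35 below the present limit.

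Three qualifications apply to these numbers.

- **Boundary condition.** The function $J$ depends logarithmically on $\Lambda_0$ and vanishes at one value, which for our benchmark lies within 5% of $M_\chi$. Removing $d_e^A$ in this way requires tuning the coefficient in Eq. (4.7).
- **Higher orders.** The $Z$ term is suppressed by $1-4s_W^2$. Higher-order electroweak corrections need not share this factor, and we expect them to matter at the level of tens of percent.
- **Anomalon masses.** The photon term in Eq. (4.13) has about 19 times the weight of the $Z$ term. If the anomalons are nondegenerate and within a few TeV, the full formula should be used.

## V. CONCLUSION

We have obtained the complete two-loop electron EDM from a CP-odd scalar coupling to two $Z'$ bosons, together with its three-loop form when the vertex is a dark fermion loop. This replaces the double-logarithmic approximation, and it corrects both the normalization and the behavior for a light $Z'$.

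In the baryogenesis model, a different effect leads at small $g'$. The dark fermion mixes the portal scalar with the longitudinal $Z'$, and the anomaly transmits this mixing to the SM. The resulting EDM, Eq. (4.13), is complete at three loops at leading order in $g'$. It is controlled by the symmetry-breaking scale $f$ and survives when $g'\to0$ at fixed $f$.

We have not repeated the baryogenesis parameter scan. The estimate in Ref. [6] of the EDM sensitivity needed to cover the model relied on the $g'^4$ term, and it should be redone using Eq. (4.13). Following that work, we took $S$ to be real and mixed with the Higgs. A light pseudoscalar partner can add terms to the propagator in Eq. (4.8), and the unmixed vacuum of Ref. [5] requires a higher-loop calculation.

## Appendix A: The two-loop kernel

We expand the electron self-energy in the covariant momentum $P=-iD$, a method also used in Ref. [7]. The Yukawa vertex supplies the chirality flip, so we can set $m_e=0$ in the propagators.

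The vertex in Eq. (2.2) gives

$$\langle Z'_\mu(p_1)Z'_\nu(p_2)h\rangle=-4ic\,\epsilon_{\mu\nu\alpha\beta}\,p_{1\alpha}p_{2\beta}$$

times the three boson propagators. Define $S_k=[\gamma\cdot(P+k)]^{-1}$ and $E_{\mu\nu}=\epsilon_{\mu\nu\alpha\beta}k_\alpha l_\beta$. The self-energy term $\bar\psi\Sigma\psi$ in $\mathcal L_E$ is then

$$\Sigma=-4ig'^2y_e\int_k\!\int_lE_{\mu\nu}\left[w_1\,S_k\gamma_\mu S_l\gamma_\nu-w_2\,\gamma_\mu S_kS_l\gamma_\nu+w_3\,\gamma_\mu S_k\gamma_\nu S_l\right].\tag{A1}$$

Each $w_i$ is $c$ times the boson propagators. The scalar carries momentum $k$, $k-l$ and $l$ in the three orderings, respectively.

The term of zeroth order in $P$ is a phase of the electron mass, which can be rotated away. The first-order term vanishes on integration. At second order,

$$\Sigma=\Sigma_{\rho\sigma}P_\rho P_\sigma,\qquad\Sigma_{\rho\sigma}=i\gamma_5\,(a\,\gamma_\rho\gamma_\sigma+b\,\gamma_\sigma\gamma_\rho).$$

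The $a$ term vanishes by the equation of motion. Since $[P_\rho,P_\sigma]=-ieQ_eF_{\rho\sigma}$, the $b$ term gives $d_e=-2eQ_e\,b$.

Let $\langle\cdots\rangle=\frac14{\rm tr}(\cdots)$ and $\Pi_{\rho\sigma}=2\delta_{\rho\sigma}+\gamma_\rho\gamma_\sigma$. Then $b=\frac1{24}\langle-i\gamma_5\Sigma_{\rho\sigma}\Pi_{\rho\sigma}\rangle$, so

$$d_e=\frac13\,eQ_e\,g'^2y_e\int_k\!\int_l\,(w_1N_1-w_2N_2+w_3N_3).\tag{A2}$$

Here $N_i$ is the trace of the $i$th Dirac string, including $E_{\mu\nu}$, with $\gamma_5$ and $\Pi_{\rho\sigma}$.

To compute the traces, place $k$ and $l$ in the $(1,2)$ plane at relative angle $\phi$. Define

$$K=\gamma\cdot\hat k,\qquad L=\gamma\cdot\hat l,\qquad j=\gamma_1\gamma_2,\qquad n=\gamma_3\gamma_4,$$

so that $KL=e^{j\phi}$ and $\gamma_5n=-j$. The $\epsilon$ tensor acts as

$$E_{\mu\nu}\gamma_\mu Y\gamma_\nu=|k||l|\sin\phi\;\mathcal E(Y),\qquad\mathcal E(Y)=\gamma_3Y\gamma_4-\gamma_4Y\gamma_3 .$$

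If $Y$ is an even (odd) product of in-plane matrices, then $\mathcal E(Y)=\pm2Yn$ and $\mathcal E(Yn)=\pm2Y$. The map $\mathcal E$ annihilates any product containing exactly one transverse matrix.

Up to powers of $|k|$, the expansion of $S_k$ has the terms $K$, $-K\gamma_\rho KP_\rho$ and $K\gamma_\rho K\gamma_\sigma KP_\rho P_\sigma$. There are three cases.

**(i) Both factors of $P$ come from a propagator outside $\mathcal E$.** From $\Pi_{\rho\sigma}\gamma_\rho=0$ we have

$$\Pi_{\rho\sigma}K\gamma_\rho K=2(2\hat k_\sigma+K\gamma_\sigma)K.\tag{A3}$$

Multiplying on the right by $\gamma_\sigma K$ gives zero. This also removes the only subgraph that diverges for constant $c$.

**(ii) Both come from one propagator inside $\mathcal E$.** In-plane values of $\rho,\sigma$ drop out, because $\gamma_\rho Y\gamma_\rho=0$ for odd $Y$ in two dimensions. Mixed values are removed by $\mathcal E$. For transverse values, $K\gamma_\rho K\gamma_\sigma K=-\gamma_\rho\gamma_\sigma K$, and for even in-plane $Y$,

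$$\gamma_5\,\mathcal E(Y\gamma_\rho\gamma_\sigma)\,\Pi_{\rho\sigma}=-16\,jY.\tag{A4}$$

Ordering 2 has $Y=-KL$ and gives $-16\sin\phi$. In ordering 1 the argument of $\mathcal E$ is odd, which reverses the sign.

**(iii) One comes from each propagator.** In ordering 2, transverse indices give $\langle j\rangle=0$. In-plane indices give $K\gamma_\rho KL\gamma_\sigma L\,\Pi_{\rho\sigma}=8(KL)^2$, so the trace is $-16\langle j(KL)^2\rangle=16\sin2\phi$. In ordering 1, $\sigma$ must lie in the plane, and Eq. (A3) gives $16\langle(KL)^2j\rangle=-16\sin2\phi$.

Ordering 3 is the mirror image of ordering 1. The results are collected below. Each entry is to be multiplied by $|k||l|\sin\phi$ and by the factor heading its column.

| Ordering | $1/(\lvert k\rvert^3\lvert l\rvert)$ | $1/(k^2l^2)$ | $1/(\lvert k\rvert\lvert l\rvert^3)$ |
|---|---|---|---|
| 1 | $0$ | $-16\sin2\phi$ | $16\sin\phi$ |
| 2 | $-16\sin\phi$ | $16\sin2\phi$ | $-16\sin\phi$ |
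| 3 | $16\sin\phi$ | $-16\sin2\phi$ | $0$ |

With $G=k^2l^2\sin^2\phi$, the rows sum to

$$N_1=16G\,\frac{(k-l)^2-l^2}{k^4l^4},\qquad N_2=-16G\,\frac{(k-l)^2}{k^4l^4},\qquad N_3=16G\,\frac{(k-l)^2-k^2}{k^4l^4}.\tag{A5}$$

We now relabel momenta so that the scalar has virtuality $t$ in every ordering. This leaves $G$ and the measure unchanged, and gives

$$N_1-N_2+N_3\to16G\left[\frac{t_1-t_2}{t^2t_2^2}+\frac{t}{t_1^2t_2^2}+\frac{t_2-t_1}{t^2t_1^2}\right].\tag{A6}$$

Substituting into Eq. (A2) yields Eq. (2.4).

## Appendix B: The function $W$

Set $M_{Z'}=1$ and hold the scalar momentum fixed at $t=\tau$. Then $G=\tau p_\perp^2$, where $p_\perp$ is the loop momentum transverse to the scalar momentum. The transverse angular measures give $\int d^4p\,p_\perp^2/\pi^2=\frac32\int d^6p/\pi^3$. Hence $W=W_a+W_b$, with

$$W_a=\frac{\tau^3}2\int\frac{d^6p}{\pi^3}\,\frac1{t_1^2(t_1+1)\,t_2^2(t_2+1)},\qquad W_b=\int\frac{d^6p}{\pi^3}\,\frac1{t_2^2}\left[\frac1{t_2+1}-\frac1{t_1+1}\right].\tag{B1}$$

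We used the symmetry $t_1\leftrightarrow t_2$ in $W_b$. A single Feynman parameter gives $W_b=\int_0^1du\,u\ln(1+u\tau)$.

For $W_a$, define $\mathcal R_aF=F(1)-F(0)-F'(0)$, so that $1/[t_1^2(t_1+1)]=\mathcal R_a(t_1+a)^{-1}$. Up to a polynomial that $\mathcal R_a\mathcal R_b$ annihilates, the six-dimensional bubble integral is $\int_0^1du\,D\ln D$. Here $D=s+ua+\bar ub$, with $\bar u=1-u$ and $s=u\bar u\tau$. Direct evaluation gives

$$\mathcal R_a\mathcal R_b\,(D\ln D)=\frac1\tau+(s+1)\ln\frac{s(s+1)}{(s+u)(s+\bar u)}=\frac1\tau\left[1-\omega\ln\left(1+\frac1\omega\right)\right],\tag{B2}$$

which proves Eq. (2.6).

The remaining integrals are elementary. With $\beta=\sqrt{1+4/\tau}$,

$$\begin{aligned}W_a&=\frac{\tau^2}6+\frac{\tau^3}{12}\left[(\tau+6)\ln\tau+(\tau+4)\,\beta\ln\frac{\beta+1}{\beta-1}\right]-\frac\tau6\,(\tau^3+6\tau^2+3\tau-2)\ln(1+\tau),\\W_b&=\frac12\left(1-\frac1{\tau^2}\right)\ln(1+\tau)+\frac1{2\tau}-\frac14 .\end{aligned}\tag{B3}$$

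At large $\tau$, $W_a\to\frac12\ln\tau$ and $W_b\to\frac12\ln\tau-\frac14$.

It remains to prove the bound on $W$. Clearly $W_b\le\frac12\ln(1+\tau)$. For $W_a$, the inequalities $\ln(1+z)\ge2z/(2+z)$ and $\omega\ge\tau$ imply

$$0<1-\omega\ln\left(1+\frac1\omega\right)\le\frac1{2\omega+1}\le\frac{\tau+1}{2\tau+1}\,\frac1{\omega+1}.$$

Since $\omega+1=(1+u\tau)(1+\bar u\tau)$, integrating over $u$ gives

$$W_a\le\frac{\tau(\tau+1)}{(\tau+2)(2\tau+1)}\ln(1+\tau)\le\frac12\ln(1+\tau).\tag{B4}$$

Therefore $0<W\le\ln(1+\tau)$.
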